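\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Se{\mathcal S}
\newcommand\Oo{\mathcal O}
\newcommand\I{\mathcal I}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\A{\mathcal A}
\newcommand\M{\mathfrak m}
\newcommand\ep\varepsilon
\newcommand\ph\varphi
\newcommand\dd\ddagger
\newcommand\vv{{\vee\vee}}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lev}{Lev}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

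\begin{document}
\title[Positive Polynomials and Universal Denominators]{Positive Polynomials and Universal Denominators for Preorderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\subseteq\R[x_1,\ldots,x_n]$ be a finitely generated preordering whose semi-algebraic set $\Se$ has interior points. We determine when there is one polynomial $h\neq0$ such that
$$h^2f\in P\quad\text{for every polynomial $f$ that is nonnegative on }\Se.$$
Such an $h$ always exists for $n=1$ and never for $n\geq3$. For $n=2$ we prove that it exists if and only if $P$ is not stable. Nothing is assumed about compactness, singularities or generators. One half of the proof is a fibre theorem without conditions on the fibres: on any real affine surface, a nonconstant bounded polynomial forces the existence of $h$. The other half treats plane sets without bounded polynomials, by means of holomorphic functions. It follows that for plane sets saturation, the $\dd$-property and the strong moment property become equivalent once a fixed square factor is allowed.
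\end{abstract}
\maketitle

\section{Introduction}
Let $\Se\subseteq\R^n$ be given by polynomial inequalities $f_1\geq0,\ldots,f_s\geq0$, and assume that it has interior points. The preordering $P=\PO(f_1,\ldots,f_s)$ consists of the sums of polynomials $g^2f_1^{e_1}\cdots f_s^{e_s}$. It is contained in $\Pos(\Se)$, the cone of polynomials that are nonnegative on $\Se$. By the Positivstellensatz, each $f\in\Pos(\Se)$ has a \textit{denominator}, that is, a polynomial $h\neq0$ with $h^2f\in P$.

If $h=1$ always works, $P$ is called saturated. This can be achieved in dimension one \cite{km} and is impossible in dimension at least three \cite{s0}. In dimension two, Scheiderer \cite{s2} proved saturation for compact sets under nonsingularity assumptions. Noncompact examples include Marshall's strip \cite{m2}; see also \cite{sw} for cylinders. The property is fragile. It can be destroyed by a cusp, by a badly chosen generator, or by a single curve of positive genus.

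For this reason much work has gone into the sequential closure and the closure of $P$ in the finest locally convex topology,
$$P\subseteq P^\dd\subseteq P^\vv\subseteq\Pos(\Se).$$
Schm\"udgen \cite{sch2} showed that $P^\vv=\Pos(\Se)$ can be tested on the fibres of a bounded polynomial. Netzer \cite{n} showed that $P^\dd$ can be smaller than $P^\vv$, and proved a fibre theorem for $P^\dd$ under uniform degree bounds, extending \cite{kms}. These theorems reach all of $\Pos(\Se)$ only if all fibres behave well. In the opposite direction, Scheiderer \cite{s1} proved $P^\vv\neq\Pos(\Se)$ if $n\geq2$ and $P$ is \textit{stable}, which means that representations in $P$ admit degree bounds. Mondal and Netzer \cite{mn} found plane sets to which neither method could be applied.

We ask whether there is a \textit{universal denominator}, a single $h\neq0$ with
$$h^2\cdot\Pos(\Se)\subseteq P.$$
This demands exact identities, for polynomials of all degrees and with arbitrary zeros. For $\Se=\R^n$, $n\geq2$, Reznick \cite{r} showed that the answer is no. For $n\neq2$ the question is easy to settle in general. Our main result, Theorem \ref{main}, settles the remaining case:
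\begin{center}
\textit{In the plane, $P$ is either stable or has a universal denominator, and never both.}
\end{center}
So Scheiderer's obstruction is the only one that survives multiplication by a fixed square. Which alternative holds depends only on the interior of $\Se$, and can be read off from an intersection matrix at infinity.

We first prove a fibre theorem, valid on every irreducible real affine surface: if some nonconstant polynomial is bounded on a Zariski dense $\Se$, then there is a universal denominator (Theorem \ref{fibre}). The fibres may have any genus and may degenerate in any way. To our knowledge this is new even for compact singular surfaces. On curves, multipliers of bounded degree that depend on $f$ were obtained in \cite{bsv}. We need multipliers that do not depend on $f$, and get them from Ahlfors maps.

We then turn to sets like those of \cite{mn}. Extending a construction of Ueda \cite{u}, we show that they carry many bounded \textit{holomorphic} functions. The fibre argument yields holomorphic sums of squares, and $L^2$-estimates convert these into polynomial identities.

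\section{Notations and Preliminaries}
Let $V$ be an irreducible affine variety over $\R$ and $f_1,\ldots,f_s\in\R[V]\setminus\{0\}$. Define $P\subseteq\R[V]$ and $\Se\subseteq V(\R)$ as above. We always assume that $\Se$ is Zariski dense. Equivalently, the set $\Se^\circ$ of nonsingular real points at which all $f_i$ are positive is not empty.

\begin{definition}
(i) A \textit{universal denominator} for $P$ is an element $h\in\R[V]\setminus\{0\}$ with $h^2\Pos(\Se)\subseteq P$.

(ii) $P\subseteq\R[x_1,\ldots,x_n]$ is \textit{stable} if for each $d$ there is $d'$ such that all elements of $P$ of degree $\leq d$ have a representation with summands of degree $\leq d'$.
\end{definition}

A stable $P$ satisfies $P=P^\vv$, since $\Se$ has interior points \cite{ps}.

We will use the following results; see \cite{m} for the first two. By Schm\"udgen's Theorem \cite{sch1}, if $\Se$ is compact, $P$ contains all polynomials that are positive on $\Se$. Homogenizing, a form of even degree that is positive on the real points of a projective variety becomes a sum of squares on it, after multiplication by a power of $\sum x_i^2$. By the Kadison--Dubois Theorem, if the sums of squares in an $\R$-algebra are archimedean, they contain every element that is positive under all real characters. By the matrix Fej\'er--Riesz Theorem \cite{clr}, a symmetric matrix over $\R[t]$ that is positive semidefinite on $\R$ is a sum of matrices $ee^T$ with polynomial vectors $e$. Finally, a nonsingular projective real curve $Y$ of genus $g$ is \textit{dividing} if $Y(\C)\setminus Y(\R)$ is disconnected. By Ahlfors' Theorem \cite{a} there is then a real morphism $\ph\colon Y\to\PP^1$ of degree at most $g+1$ with $\ph^{-1}(\PP^1(\R))=Y(\R)$. Such a map is called \textit{real-fibered}. It is unramified at real points.

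We also need three $L^2$-theorems. Let $X\subseteq\PP^n_\C$ be a nonsingular surface. Give $\Oo(1)$ the Fubini--Study metric, with curvature $\omega$. There are constants $j_1,K$ such that the following holds for \textit{every} line bundle $H$ with a singular metric of semipositive curvature, and every $j\geq j_1$.
\begin{itemize}
\item[(H)] A $\db$-closed square integrable $(0,1)$-form $g$ with values in $H(j)$ equals $\db v$ with $\|v\|\leq K\|g\|$ (H\"ormander's estimate, see \cite{d1}).
\item[(OT)] A square integrable section $e$ of $H(j)^{\otimes2}$ is the restriction to the diagonal of a section of $H(j)\boxtimes H(j)$ on $X\times X$ of norm at most $K\|e\|$ (Ohsawa--Takegoshi extension, \cite[Theorem 2.8, Remark 2.9(b)]{d2}).
\item[(S)] Let $G_\alpha$ be finitely many forms of degree $k$ without common zero on $X$, and $j\geq4k+j_1$. A square integrable section $s$ of $H(j)$ equals $\sum G_\alpha t_\alpha$ with $\sum\int|t_\alpha|^2|G|^{-6}\leq3\int|s|^2|G|^{-8}$ (Skoda division, \cite{sk,d1}).
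\end{itemize}

Components of curves are taken over $\C$. An object is \textit{real} if it is invariant under complex conjugation. Sums of squares are always squares of real sections. A real rational function is \textit{psd} if it is nonnegative at all real points where it is defined.

\section{Obstructions}
We begin with the easy cases. The arguments for (ii) and (iii) are those of \cite{s0} and \cite{r}.

\begin{proposition}\label{obs}
Let $P\subseteq\R[x_1,\ldots,x_n]$.
\begin{itemize}
\item[(i)] If $n=1$, there is a universal denominator.
\item[(ii)] If $n\geq3$, there is none.
\item[(iii)] If $n=2$ and $P$ is stable, there is none.
\end{itemize}
\end{proposition}
\begin{proof}
For $n=1$ the preordering $\Pos(\Se)$ is finitely generated \cite{km}. Take the product of denominators of its generators.

Now let $h$ be a universal denominator. After a translation, $h(0)\neq0$ and all $f_i(0)>0$. If $n\geq3$, let $m$ be a psd form that is not a sum of squares. The terms of lowest degree in a representation of $h^2m$ express $h(0)^2m$ as a sum of squares, a contradiction.

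If $n=2$, let $m$ be a psd polynomial that is not a sum of squares. Stability gives representations of $h(x)^2m(x/\ep)$ of bounded degree. Thus
$$h(\ep x)^2m(x)=\sum_e\sigma_{e,\ep}(x)f^e(\ep x)$$
with sums of squares $\sigma_{e,\ep}$ of bounded degree. They stay bounded on the unit disc as $\ep\to0$. In the limit, $m$ is a sum of squares.
\end{proof}

\section{A Fibre Theorem for Universal Denominators}
Let $X$ be a nonsingular irreducible projective surface over $\R$ with $X(\R)\neq\emptyset$. Let $F\neq0$ be a real, effective, nef divisor whose support has no real point, and let $U$ be the complement of its support. A function on $U(\C)$ has \textit{logarithmic growth} if near $F$ it is at most a multiple of $\log(1/|s_F|)$, where $s_F$ is a local equation of $F$. We consider two situations.
\begin{itemize}
\item[(A)] $F$ is the polar divisor of a real morphism $X\to\PP^1$.
\item[(B)] $U(\C)$ is $1$-convex, i.e.\ a Stein space is obtained from it by contracting finitely many compact curves. Moreover, it has a continuous plurisubharmonic exhaustion $\rho$ with the following property. For every compact set $Q$ and every $\ep>0$, some continuous function $\psi$ of logarithmic growth satisfies $\psi=\rho$ on $Q$ and $i\partial\db\psi\geq-\ep\omega$.
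\end{itemize}
Both conditions are preserved by pulling back along generically finite morphisms of nonsingular projective surfaces. We will prove the following abstract statement.

\begin{theorem}\label{abs}
Assume {\rm(A)} or {\rm(B)}. There is a divisor $A$ on $X$ such that every psd function $f\in\R(X)^*$ is a sum of squares of functions $s\in\R(X)^*$ with
$$\dv(s)\geq\lfloor\tfrac12\dv(f)\rfloor-A\quad\text{on }U.$$
\end{theorem}

Case (A) is completed in this section and case (B) in the next. The preparations are common to both. In case (A), let $\pi\colon U\to Z$ be the Stein factorization, so that $Z$ is a nonsingular affine curve. In case (B), let $\pi\colon U(\C)\to Z$ be the Remmert reduction, and use analytic sheaves. In either case $\pi$ is proper, with connected fibres of dimension at most one. We are free to blow up $X$.

Let $Y$ be a reduced projective real curve with a line bundle $H$. We call $q\in H^0(Y,H^{\otimes2})$ \textit{universal} if the following holds. For every vector bundle $\E$ on $Y$ and every symmetric tensor $\beta\in H^0(\E\otimes\E)$ that is positive semidefinite at all real points, $q\beta=\sum e_i\otimes e_i$ with $e_i\in H^0(\E\otimes H)$. All objects here are real. Universality is preserved by sums and by multiplication with squares.

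The next proof uses the positivity of trace forms of real-fibered maps, as in \cite{ks}.

\begin{proposition}\label{curve}
Let $Y$ be nonsingular and irreducible with $Y(\R)\neq\emptyset$, and let $T\subseteq Y(\C)$ be finite. There is an effective real divisor $\Delta$, disjoint from $Y(\R)\cup T$, such that $h^2$ is universal for every real section $h$ of a line bundle that vanishes on $\Delta$. In a semi-algebraic family of pairs $(Y,T)$, one can choose $\Delta$ semi-algebraically.
\end{proposition}
\begin{proof}
We may assume that $T$ is invariant under conjugation. If $Y$ is dividing, put $Y'=Y$ and $g=1$. Otherwise cut two copies of $Y(\C)$ along $Y(\R)$ and glue them crosswise. On the resulting unramified double cover $Y'$, the involution $(y,\pm)\mapsto(\bar y,\mp)$ is a real structure. Its fixed set is the whole preimage of $Y(\R)$, and $Y'$ is dividing. So $\R(Y')=\R(Y)(\sqrt g)$, where $g$ is psd and $\dv(g)=2E$.

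By Witt's two squares theorem, $g=a^2+b^2=u\bar u$ with $u=a+ib$. Then $\dv(u)-E=D-\overline D$ for some complex divisor $D$. We may add multiples of a real point to $D$, and replace $u$ by $uv/\bar v$. So we can take $D$ to be a general member of a very ample linear system of bounded degree, disjoint from $Y(\R)\cup T$. The poles of $a/\sqrt g$ and $b/\sqrt g$ are bounded by $D+\overline D$.

Take a real-fibered map $\ph\colon Y'\to\PP^1$. After composing with a real-fibered map of $\PP^1$, its polar divisor is very ample. Small real perturbations with the same poles are still real-fibered, because they still restrict to coverings of $\PP^1(\R)$ of full degree. So we may assume that the ramification divisor $R$ has no point over $T$. Let $\Delta$ be the sum of $D+\overline D$ and the pushforward of $R$ to $Y$.

Let $h\in H^0(H)$ vanish on $\Delta$, and let $\E,\beta$ be given. Denote by $\G$ the pullback of $\E\otimes H(-D-\overline D)$ to $Y'$. Then $\beta'=h^2\beta$ is a section of $\G\otimes\G$ that vanishes on $R$. The dual of $\ph_*\G$ is $\ph_*(\G^\vee(R))$, and $\operatorname{Tr}\beta'(\cdot,\cdot)$ is a regular bilinear form on it. This form is a section of $\ph_*\G\otimes\ph_*\G$, and over a point $t$ that is not a branch point it equals $\bigoplus_{\ph(y)=t}\beta'(y)$. So it is positive semidefinite for real $t$.

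Split $\ph_*\G$ into line bundles and apply the matrix Fej\'er--Riesz Theorem. The diagonal entries bound the degrees of the resulting vectors, which are therefore global sections. We obtain $\beta'=\sum e\otimes e$ with $e\in H^0(Y',\G)$. If $Y'\neq Y$, write $e=e_0+\sqrt g\,e_1$ and take the trace:
$$h^2\beta=\sum e_0\otimes e_0+ae_1\otimes ae_1+be_1\otimes be_1 .$$
Here $e_0,ae_1,be_1$ are regular sections of $\E\otimes H$.

The functions $g,a,b,\ph$ can be taken of degree bounded in terms of the genus, and the properties we used are first order conditions on their coefficients. So the last claim follows by semi-algebraic choice.
\end{proof}

For a one-dimensional fibre $Y$ of $\pi$, let $Y^{\rm re}$ be the reduced union of the components that contain a real point.

\begin{proposition}\label{model}
After blowing up $X$ we have the following. The one-dimensional fibres of $\pi$ have simple normal crossing support, and all components and nodes of each $Y^{\rm re}$ are real. There is a real embedding $X\subseteq\PP^n$ such that $q=x_0^2+\cdots+x_n^2$ is universal on every $Y^{\rm re}$.
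\end{proposition}
\begin{proof}
In case (A), choose divisors $\Delta_z$ semi-algebraically on the nonsingular fibres with real points. Their union has real dimension at most one, so it lies on an algebraic curve. Hence a nonzero real form $h_1$ on $X$ vanishes on all $\Delta_z$, with multiplicities. On the fibres not contained in $\{h_1=0\}$, choose a second family $\Delta'_z$ that avoids $\{h_1=0\}$. No component of its Zariski closure lies in $\{h_1=0\}$. So there is a real form $h_2$ that vanishes on all $\Delta'_z$ and has only finitely many zeros in common with $h_1$. Pass to powers of equal degree and resolve the base points of $(h_1:h_2)$. Then $h_1,h_2$ become sections of a line bundle without common zero, and $h_1^2+h_2^2$ is universal on all but finitely many $Y^{\rm re}$.

In both cases only finitely many fibres remain to be treated. Give all fibres simple normal crossing support, and then blow up each node once more. This yields the first claim. For a remaining $Y$, choose a divisor $\Delta$ on each component of $Y^{\rm re}$. Suppose a real form $h$ vanishes on these divisors and at all nodes of $Y^{\rm re}$ but at most one. Write $h^2\beta=\sum e_i\otimes e_i$ on each component, with the same number of terms. All $e_i$ vanish at the nodes where $h$ does. At the exceptional node, the values from the two components agree after a constant orthogonal transformation on one of them. So $h^2$ is universal on $Y^{\rm re}$. Using two disjoint choices of the divisors $\Delta$, we find such forms $h$ of one degree without common zero on $X(\C)$. Take the sum of their squares.

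Multiply these finitely many sums of squares with each other, and with the sum of the squares of the coordinates of some embedding. The product has the form $\sum x_i^2$, where the $x_i$ define an embedding.
\end{proof}

We fix this embedding. Now let $f\in\R(X)^*$ be psd, and put $L=-\lfloor\frac12\dv(f)\rfloor$. Then $f$ is a section of $\Oo(2L)$ with reduced zero divisor $E_f$. Since $f$ does not change sign, $E_f$ has only finitely many real points. The following is a version of the classical purity argument for quadratic forms on regular surfaces; compare \cite{s2,dkmv} for the compact nonsingular case.

\begin{proposition}\label{bundle}
There are a real vector bundle $\E$ on $X$, a symmetric tensor $\beta\in H^0(\E\otimes\E)$ that is positive definite on $X(\R)$, and a map $\gamma\colon\E\to\Oo(L)$ with $(\gamma\otimes\gamma)(\beta)=f$.
\end{proposition}
\begin{proof}
By Artin's Theorem $f=g\cdot g$ with $g\in\R(X)^r$. Let $O$ be the local ring of a prime divisor over $\R$, with uniformizer $t$, and let $l$ be a local equation of $L$. Then $x=lg$ satisfies $x\cdot x\in O$. If $x\in O^r$, take the lattice $O^r$. Otherwise $x=t^{-j}y$ with $y\in O^r$ primitive, and we take the Kneser neighbour
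$$\{z\in O^r\mid z\cdot y\in t^jO\}+Ox .$$
It is integral and has the same covolume as $O^r$, so it is unimodular. These lattices define a reflexive, hence locally free, sheaf $\E\subseteq\R(X)^r$. The standard form is nondegenerate on $\E$ in codimension one, and therefore everywhere. It is positive definite on a dense subset of $X(\R)$, and therefore on all of it. Let $\beta$ be its inverse, and $\gamma(z)=z\cdot g$.
\end{proof}

Let $\I\subseteq\Oo(L)$ be the subsheaf whose stalk is that of $\gamma(\E)$ at the real zeros of $f$, and that of $\Oo(L)$ elsewhere. So $f\in H^0(\I^2)$. Put $M_k=\pi_*\I(k)$ and $W_k=\pi_*\I^2(k)$.

\begin{proposition}\label{loc}
There is $N_0$, independent of $f$, such that for $N\geq N_0$ the following holds.
\begin{itemize}
\item[(i)] $M_N\cdot M_N=W_{2N}$.
\item[(ii)] Let $z\in Z$ be real, with $z\in\pi(X(\R))$ in case {\rm(A)}. Let $\Lambda\neq0$ be a real linear functional on $W_{2N,z}/\M_zW_{2N,z}$ that is nonnegative on squares from $M_{N,z}$. Then $\Lambda(q^Nf)>0$.
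\end{itemize}
\end{proposition}
\begin{proof}
In this proof, ``large'' means above a bound that does not depend on $f$.

\textit{Step 1: $R^1\pi_*\I(k)=0$ for large $k$.} Since $R^2\pi_*=0$, Nakayama's Lemma reduces this to $H^1(Y,\I(k)|_Y)=0$ for the scheme-theoretic fibres $Y$. Let $E$ be a component of $Y$, and let $\I_E$ be $\I|_E$ modulo torsion. If $E\not\subseteq E_f$, then $f$ gives a nonzero section of $\I_E^2$, so $\deg\I_E\geq0$. If $E\subseteq E_f$, then $E$ has no real point, by Proposition \ref{model}. So $2\deg\I_E=E_f\cdot E\geq E^2$. All but finitely many fibres are points, or nonsingular curves of one fixed genus with $E^2=0$. For each other fibre, fix a filtration of $\Oo_Y$ whose quotients have finite support or are line bundles on components. The claim follows from Riemann--Roch and the right exactness of $H^1$.

By the Castelnuovo--Mumford Lemma, for large $k$ the sheaf $\I(k)$ is generated by its sections near each fibre, and $M_{k+1}=\sum x_iM_k$.

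\textit{Step 2: products.} Let $\mathcal F,\G$ be nonzero coherent subsheaves of line bundles. Let $a_1,\ldots,a_l$ generate $\mathcal F$ near a fibre, with sheaf of relations $\mathcal K$. If $R^1\pi_*\mathcal K(k_1)=0$ and $\G(-k_1)$ is generated by its sections near the fibre, then
\begin{equation}\label{prod}
\pi_*(\mathcal F\G)=\sum a_i\,\pi_*\G .
\end{equation}
Indeed $R^1\pi_*(\mathcal K\otimes\G)=0$, and $\mathcal K\otimes\G$ maps onto the kernel of $\G^l\to\mathcal F\G$ outside a finite set. Fix $k_1\geq0$ with $R^1\pi_*\Oo(k_1)=0$. If $\mathcal F=\I(k)$ and the $a_i$ generate $M_k$, then $R^1\pi_*\mathcal K(k_1)=0$ by Step 1. So $M_kM_l=W_{k+l}$ for large $k,l$. This proves (i).

Let $Y$ be the fibre over $z$. If $Y$ is a point, then $q^Nf$ is a sum of squares of generators of $M_{N,z}$, because $\beta$ is positive definite. Then (ii) follows from (i) and the Cauchy--Schwarz inequality. So assume that $Y$ is a curve, and let $J$ be the ideal sheaf of $Y^{\rm re}$.

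\textit{Step 3: $\Lambda$ vanishes on $\pi_*(J\I^2(2N))$, and $R^1\pi_*(J\I(N))=0$.} For nonsingular fibres in case (A) this is clear, since $J$ is generated by a local parameter at $z$. Only finitely many fibres are left, so $N_0$ may depend on $Y$. The second claim holds because $J\I(N)$ is a quotient of a sum of copies of $J(N-k)$, with $k$ as in Step 1.

Choose real forms $a$ of degree $d$ that generate $J(d)$. By (\ref{prod}) it suffices to show $\Lambda(aW_{2N-d})=0$. As $a$ vanishes on $Y(\R)$, the real Nullstellensatz gives a form $a^{2^j}+\sum b_i^2$ that vanishes on the scheme $Y$. Taking $j$ large, this form lies in $\M_z\cdot\pi_*\Oo(2^jd)$. Hence $\Lambda((a^{2^{j-1}}m)^2)=0$ for all real $m\in M_{N-2^{j-1}d}$. By Cauchy--Schwarz and Step 2, $\Lambda$ vanishes on $a^{2^{j-1}}W_{2N-2^{j-1}d}$. Repeating this argument lowers the exponent to $1$. In particular, no $\Lambda\neq0$ exists if $Y^{\rm re}$ is empty.

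\textit{Step 4.} Let $m_i$ be real generators of $M_{N-1,z}$. Remove finitely many nonreal points from $Y^{\rm re}$, so that the rest is a real affine curve on which $\gamma\colon\E\to\I$ is onto. On this curve, lift the $m_i$ to real sections $\tilde m_i$ of $\E(N-1)$. The removed points are nonsingular on $Y^{\rm re}$. So $\E(N-1)|_{Y^{\rm re}}$ and the $\tilde m_i$ generate a vector bundle $\E'$ on $Y^{\rm re}$, and $\gamma$ extends to $\E'\to(\I/J\I)(N-1)$. For small $\ep>0$ the tensor
$$q^{N-1}\beta-\ep\sum\tilde m_i\otimes\tilde m_i$$
is positive definite at all real points. Its product with the universal section $q$ equals $\sum e\otimes e$ with $e\in H^0(\E'(1))$. By Step 3 each $\gamma(e)$ lifts to $M_{N,z}$, and we get
$$\Lambda(q^Nf)\geq\ep\sum_{i,k}\Lambda\big((x_km_i)^2\big).$$
The $x_km_i$ generate $M_{N,z}$. So the right side is positive, by (i) and Cauchy--Schwarz.
\end{proof}

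We now patch the fibres together. In case (A), put $B=\R[Z]$ and $Z_0=\pi(X(\R))$, and consider regular sections over $U$. In case (B), take a proper holomorphic map $\iota\colon U(\C)\to\C^l$ that commutes with conjugation and embeds $Z$. Scale it so that $|\iota|<1$ on $X(\R)$, and put $Q_c=\{|\iota|\leq c\}$. Let $B$ be the ring of real holomorphic functions near $Q_4$, let $Z_0$ be the set of real points of $\pi(Q_4)$, and consider holomorphic sections near $Q_4$. The partition of unity below is the one from \cite[Proposition 4.2]{n}.

\begin{proposition}\label{patch}
Let $N\geq N_0$, and let $u$ be a real section of $\I^2(2N)$. For small $\ep>0$ we have $q^Nf-\ep u=\sum g_js_j^2$, where the $s_j$ are real sections of $\I(N)$ and the $g_j\in B$ are positive on $Z_0$.
\end{proposition}
\begin{proof}
Let $m$ be a finite column of generators of the $B$-module of real sections of $\I(N)$. By Proposition \ref{loc}(i), every real section of $\I^2(2N)$ equals $m^TGm$ for a symmetric matrix $G$ over $B$. (In case (B) we use Cartan's Theorems A and B.) For $z\in Z_0$, the positive definite matrices map onto an open convex cone in $W_{2N,z}/\M_zW_{2N,z}$. It contains $q^Nf$, by Proposition \ref{loc}(ii). So $q^Nf=m^TG_zm$, with $G_z$ positive definite near $z$.

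Take a continuous partition of unity on $Z_0$, subordinate to finitely many of these neighbourhoods. Approximate it by elements $p_z\in B$ whose sum is exactly $1$. Then $\sum p_zG_z$ represents $q^Nf$ and is positive definite on $Z_0$. So $q^Nf-\ep u$ also has such a matrix $G$. The values of $G$ on $Z_0$ lie in the interior of a cone spanned by finitely many constant matrices $v_jv_j^T$. Thus $G=\sum g_jv_jv_j^T$ on $Z_0$, with positive continuous $g_j$. Approximate the $g_j$ in $B$. The error is a combination of the $v_jv_j^T$ with coefficients in $B$ that are small on $Z_0$, and we add these to the approximations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs} in case {\rm(A)}]
The compact semi-algebraic subset $Z_0$ of the curve $Z$ is basic closed, say $Z_0=\{p_1\geq0,\ldots,p_r\geq0\}$. Each product of the $p_i$ is psd on $X$. Fix a representation of it as a sum of squares in $\R(X)$. Apply Proposition \ref{patch} with $u=0$ and a fixed even $N$. By Schm\"udgen's Theorem, $g_j\in\PO(p_1,\ldots,p_r)$. Substitute the fixed representations and divide by the square $q^N$. The poles introduced in this way do not depend on $f$.
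\end{proof}

We return to a preordering $P$ on a surface $V$. Fix a projective completion $\overline V$. Some ordering of $\R(V)$ makes all $f_i$ positive, and we form $k=\R(V)(\sqrt{f_1},\ldots,\sqrt{f_s})$ in its real closure. Let $X$ be a nonsingular projective model of $k$ with a morphism to $\overline V$. Then $X(\R)$ is not empty and maps into the closure of $\Se^\circ$.

\begin{proposition}\label{desc}
Suppose that the conclusion of Theorem \ref{abs} holds on this surface $X$, for some $F$ lying over $\overline V\setminus V$. Then $P$ has a universal denominator.
\end{proposition}
\begin{proof}
Let $X^\circ\subseteq U$ be the preimage of $V$. Every $f\in\Pos(\Se)$ is psd on $X$ and regular on $X^\circ$. So $f=\sum s_j^2$ with $s_j$ in the finitely generated $\R[V]$-module $H^0(X^\circ,\Oo(A))$. Certain products $\sqrt{f^e}$ form a basis of $k$ over $\R(V)$. Choose $h\in\R[V]\setminus\{0\}$ that multiplies this module into $\bigoplus\R[V]\sqrt{f^e}$. Write $hs_j=\sum g_{je}\sqrt{f^e}$. Taking the normalized trace gives $h^2f=\sum g_{je}^2f^e\in P$.
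\end{proof}

\begin{theorem}\label{fibre}
Let $V$ be an irreducible affine surface over $\R$, and let $P\subseteq\R[V]$ be a finitely generated preordering with Zariski dense set $\Se$. If a nonconstant $b\in\R[V]$ is bounded on $\Se$, or just on $\Se^\circ$, then $P$ has a universal denominator.
\end{theorem}
\begin{proof}
Choose $X$ so that $b$ defines a morphism to $\PP^1$. Its polar divisor lies over $\overline V\setminus V$ and has no real point. Apply case (A) and Proposition \ref{desc}.
\end{proof}

\section{Sets without Bounded Polynomials}
Assume (B). Proposition \ref{patch} gives holomorphic identities, which we have to make algebraic. Keep $f,L,\I$ as above.

Only finitely many irreducible curves $E$ have $F\cdot E=0$. For them $2L\cdot E\geq\min(0,E^2)$, and in general $L\cdot E\geq0$ unless $E\subseteq E_f$. So there is $k_0$, independent of $f$, such that $\Oo(L+mF)(k_0-2)$ is nef for large $m$. Put $L_0=\Oo(L)(k_0)$. We equip $L_0|_U$ with the restriction of a smooth real metric on some $L_0(mF)$ with curvature $\geq\omega$. Let
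$$\psi=\kappa\sum_p\log|\iota-\iota(p)|^2,\qquad\|s\|_c^2=\int_{Q_c}|s|^2e^{-\psi},$$
where $p$ runs over the real zeros of $f$. Take $\kappa$ so large that sections of $L_0(j)$ with $\|s\|_1<\infty$ lie in $\I(k_0+j)$. For $c<c'$ there is an integrable function $\Theta$ on $Q_c$ with
\begin{equation}\label{berg}
|s|^2e^{-\psi}\leq\Theta\,\|s\|_{c'}^2\quad\text{on }Q_c,\text{ for all holomorphic }s.
\end{equation}
To see this, write $s$ locally in terms of generators of the multiplier ideal of $\psi$, and bound the coefficients by the open mapping theorem.

Call a conjugation invariant function $\ph$ on $U(\C)$ \textit{admissible} if it has logarithmic growth, $e^\ph$ is continuous, and $i\partial\db\ph\geq-\omega$. Then $|\cdot|^2e^{-\ph}$ extends to a semipositive singular metric on $L_0(mF)$, for large $m$. So (H), (OT) and (S) apply. The square integrable holomorphic sections over $U$ are algebraic and form a finite dimensional space.

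For any $M\geq0$, each function $\chi=\psi+M(|\iota|-c)^+$ or $\chi=2\psi+M(|\iota|-c)^+$ agrees with an admissible function on any given compact set. Indeed, for large $r$ and $M'$, glue $\chi$ to $M'(\rho-r)$ by taking the maximum on $\{|\rho-r|\leq1\}$, and continue by (B). Since $F$ is nef, $m\log(1/|s_F|)$ is also admissible, for a suitable smooth metric depending on $m$. Taking maxima outside $Q_c$, we obtain for each $c\geq1$ an increasing sequence of admissible functions $\ph_m$ such that
\begin{equation}\label{seq}
\ph_m=\psi\text{ on }Q_c,\qquad\ph_m\to\infty\text{ off }Q_c,\qquad\ph_m\geq m\log(1/|s_F|)-K_m\text{ near }F.
\end{equation}
So for an algebraic section $s$ over $U$, the integrals $\int_U|s|^2e^{-\ph_m}$ decrease to $\|s\|_c^2$. The same holds with $2\ph_m$ and $2\psi$.

Let $\Sigma_j$ be the cone of sums of squares of algebraic sections of $L_0(j)$ over $U$.

\begin{proposition}\label{dom}
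There is $j_0$, independent of $f$, with the following property. For $j\geq j_0$ there is $u\in\Sigma_j$, a sum of squares of sections of $\I(k_0+j)$, such that $u-s^2\in\Sigma_j$ for every real algebraic section $s$ of $L_0(j)$ over $U$ with $\|s\|_1<1$.
\end{proposition}
\begin{proof}
Choose $c<c'<1$ with $|\iota|<c$ on $X(\R)$. For $\zeta\in X(\C)$, represented by a unit vector, let $l_\zeta=\sum\bar\zeta_ix_i$. Its pointwise norm is $1$ at $\zeta$ and smaller elsewhere. Call $\zeta$ \textit{near} if $\zeta\in Q_c$, and \textit{far} otherwise. By compactness there is $\theta<1$ such that $|l_\zeta|^2<\theta$ outside $Q_{c'}$ for near $\zeta$, and on $X(\R)$ for far $\zeta$. Choose $\delta<1$ with $\delta^8>\theta$, and finitely many $\zeta$ with $\max_\zeta|l_\zeta|\geq\delta$ on $X(\C)$. By Schm\"udgen's Theorem there is $i$ such that $q^i(\theta q-l_\zeta\bar l_\zeta)$ is a sum of squares for the far ones among them. Here and below, a bar on a section denotes the real structure.

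Consider the forms $G=l_\zeta^dx_k^i$. Their number does not depend on $d$. For far $\zeta$, the form $\theta^dq^{d+i}-G\overline G$ is a sum of squares on $X$. Let $j\geq4(d+i)+j_1$. Take $\ph_m$ as in (\ref{seq}) for $Q_1$, and let $\|\cdot\|$ denote the $L^2$-norm for $\ph_m$. By (S), every section of $L_0(j)$ with $\|s\|\leq1$ can be written as
$$s=K\delta^{-4d}\sum_GG\,t_G,\qquad\|t_G\|\leq1,$$
with $K$ independent of $f,d,j,m$.

Let $\Lambda$ be a real linear functional on the span of the products of square integrable sections of $L_0(j)$, nonnegative on squares. Put $|s|_\Lambda^2=\Lambda(s\bar s)$, and let $\mu$ be the maximum of this seminorm on the unit ball. Let $\|t\|\leq1$. Write $q^{d+i}=\sum y_\alpha^2$ with multiples $y_\alpha$ of monomials, so that $\sum|y_\alpha|^2=1$. For far $\zeta$ we get
$$|Gt|_\Lambda^2\leq\theta^d\sum|y_\alpha t|_\Lambda^2\leq\theta^d\mu^2 .$$

By (\ref{berg}) and Montel's Theorem, the union over $m$ of the unit balls $\{\|t\|\leq1\}$ is totally bounded for $\|\cdot\|_{c'}$. Choose a finite $\theta^{d/2}$-net $t_1,\ldots,t_p$ in it. For large $m$ all $\|t_\nu\|\leq1$. For near $\zeta$ and suitable $\nu$, splitting the integral at $Q_{c'}$ gives $\|G(t-t_\nu)\|^2\leq5\theta^d$. With $u_0=\sum_{G,\nu}Gt_\nu\overline{Gt_\nu}$, we conclude
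$$\mu\leq K'\delta^{-4d}\big(\sqrt5\,\theta^{d/2}\mu+\Lambda(u_0)^{1/2}\big),$$
where $K'$ is again independent of $f,d,j,m$. Fix $d$ so large that the coefficient of $\mu$ on the right is at most $\frac12$. This determines $j_0$. Then $\mu^2\leq\Lambda(u)$ for a fixed multiple $u$ of $u_0$.

If $\|s\|_1<1$, then $\|s\|\leq1$ for large $m$, so $\Lambda(u-s^2)\geq0$ for all $\Lambda$. The sums of squares from a finite dimensional space form a closed cone, since $X(\R)$ is Zariski dense. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs} in case {\rm(B)}]
Fix $j\geq j_0$ such that $N=k_0+j$ is even and at least $N_0$. It suffices to show $q^Nf\in\Sigma_j$. Take $u$ from Proposition \ref{dom}.

The sums of squares in $B$ are archimedean, because $K-g$ has a square root for each $g\in B$ and large $K$. The real characters of $B$ are the points of $Z_0$, by Cartan's Theorem B. So Proposition \ref{patch} and the Kadison--Dubois Theorem give
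$$q^Nf-\ep u=\sum s_i^2$$
with $\ep>0$ and real holomorphic sections $s_i$ near $Q_4$.

Let $\chi$ be a cutoff function that is supported in $Q_4$ and equals $1$ near $Q_3$. Solve $\db v=s_i\db\chi$ by (H), for an admissible weight that equals $2\psi+M(|\iota|-3)^+$ on $Q_4$. The norm of the right side tends to $0$ as $M\to\infty$. So the real part $t_i$ of the section $\chi s_i-v$ is algebraic, and $\int_{Q_3}|s_i-t_i|^2e^{-2\psi}\to0$. In particular $t_i$ stays bounded on $Q_2$. The section
$$e=q^Nf-\ep u-\sum t_i^2$$
is algebraic, and equals $\sum(s_i-t_i)(s_i+t_i)$ on $Q_4$. So, given $\eta>0$, we can achieve $\int_{Q_2}|e|^2e^{-2\psi}<\eta^2$.

Take $\ph_m$ as in (\ref{seq}) for $Q_2$, with $\int_U|e|^2e^{-2\ph_m}<\eta^2$. Apply (OT), and diagonalize the real symmetric part of the resulting tensor. This gives $e=\sum\lambda_a\sigma_a^2$, where the $\sigma_a$ are real and orthonormal for $\ph_m$, and $|\lambda_a|\leq K\eta$. By (\ref{berg}) we have $\sum|\sigma_a|^2e^{-\psi}\leq\Theta$ on $Q_1$. Hence $\sum\|\sigma_a\|_1^2$ is bounded independently of $m$. Proposition \ref{dom} yields $K'u-\sum\sigma_a^2\in\Sigma_j$, with $K'$ independent of $m$ and $\eta$. Therefore $e+KK'\eta u\in\Sigma_j$. For small $\eta$ we get $q^Nf=\sum t_i^2+(e+\ep u)\in\Sigma_j$.
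\end{proof}

Next we verify (B) for the divisors that occur at infinity in the plane. For a nonsingular curve, functions like $\rho$ below were constructed by Ueda \cite{u}, and Koike \cite{k} treated certain nodal curves. We follow Ueda's idea, but must allow multiplicities, and obstruction classes that vanish on some or all components.

\begin{proposition}\label{ueda}
Let $X_0$ be a nonsingular rational projective surface over $\C$. Let $F\neq0$ be an effective divisor whose support is a tree of nonsingular rational curves with normal crossings. Assume $F\cdot E=0$ for all its components $E$, and $h^0(\Oo(F))=1$. Then $X_0\setminus F$ satisfies {\rm(B)}.
\end{proposition}
\begin{proof}
\textit{Step 1: the obstruction class.} The bundle $\Oo(F)$ is trivial on $F_{\rm red}$. So $F$ has local equations $s_j$ with $s_j/s_k=1$ on $F_{\rm red}$. Let $a$ be a common multiple of the multiplicities of $F$. The equations $w_j^a=s_j$ define a cyclic cover of a neighbourhood of $F$. The singularities of its normalization have the form $xy=w^k$. Let $W$ be a connected component of the minimal resolution. The $w_j$ are local equations of a compact, connected, reduced curve $C\subseteq W$ with simple normal crossings.

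Suppose $w_j/w_k=1+O(w_j^n)$, which holds for $n=1$. Then $g_{jk}=w_j^{-n}-w_k^{-n}$ is holomorphic. If $g_{jk}|_C=g_j-g_k$ is a coboundary, replacing $w_j^{-n}$ by $w_j^{-n}-g_j$ raises $n$ by one. We cannot reach $n=a$. Otherwise the $w_j^{-a}$ would define a section of $\Oo(aC)/\Oo$. Since the singularities above are rational, it has a trace in $H^0(X_0,\Oo(F)/\Oo)$. This trace is nonzero, as $w_j^a/s_j=1$ on $C$. Then $H^1(X_0,\Oo)=0$ gives $h^0(\Oo(F))\geq2$. So we may assume that $(g_{jk})$ has nonzero class in $H^1(C,\Oo_C)$.

We use charts with coordinates $(z,w_j)$, or $(x,y)$ with $xy=w_j$. Each node lies in the closure of one chart only. Lengths are measured in a Hermitian metric on $T_W(-\log C)$, which has the frames $\partial_z,w_j\partial_{w_j}$ and $x\partial_x,y\partial_y$. Derivatives are taken along these frames and their conjugates, and $O_*$ denotes an estimate that holds for derivatives of every order. All estimates are meant near $C$. Put $\ell_j=-\log|w_j|$.

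\textit{Step 2: a harmonic splitting.} On the normalization of $C$ we can write $g_{jk}=h_j-h_k$ with complex valued harmonic $h_j$. Let $\phi=(\phi_e)$ be a complex $1$-cycle on the dual graph of $C$. There is a harmonic function $G_\phi$ on the smooth part of $C$, linear in $\phi$, whose singular parts on the two branches at the node $e$ are $\phi_e\log|x|$ and $-\phi_e\log|y|$. Let $c$ be constant on each component. On the two branches, $h_j+G_\phi+c$ has the form
$$\phi_e\log|x|+H'(x),\qquad-\phi_e\log|y|+H''(y).$$
For a large parameter $\ell$ we require $H'(0)-H''(0)=\ell\phi_e$ at all nodes. This is a linear system $d+T\phi+\delta c=\ell\phi$. Here $d$ is the $1$-cochain of the jumps of the $h_j$, $T$ is a fixed linear map, and $\delta$ is the coboundary. Cycles and coboundaries are complementary subspaces. So the system has a solution for which $\ell\phi$ and $c$ are analytic in $1/\ell$ at $0$.

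Substitute $\ell=\ell_j$. Put $\eta_j=\phi_e\log|x|+H'(x)+H''(y)-H''(0)$ in the chart of a node, and $\eta_j=(h_j+G_\phi+c)(z)$ in the other charts. Then $\eta_j=O_*(1)$. Since $\log|x|+\log|y|=-\ell_j$, we have $\eta_j-\eta_k=g_{jk}+O_*(|w_j|)$. A partition of unity gives a smooth function $\tau$ on $W\setminus C$ with
$$\tau=w_j^{-n}-\eta_j+O_*(|w_j|).$$
Let $w$ be the branch of $\tau^{-1/n}$ with $w/w_j\to1$. Put $R=|\tau|$ and $\ell=-\log|w|$. The level sets of $w$ are smoothings of $C$. They are closed connected surfaces of uniformly bounded geometry and area $O(\ell)$. We write $\langle\cdot\rangle$ for the mean over a level set, and $\Lev\beta(\xi)=\partial\db\beta(\xi,\bar\xi)$. Let $\A$ be the algebra of functions each of whose derivatives, including the function itself, is bounded by a power of $\ell$.

Let $v$ be a local unit vector field spanning $\ker\partial\tau$. For a $(1,0)$-vector $\xi$, let $\alpha$ be its component along $v$, and $p=\partial\tau(\xi)$. Then $|\xi-\alpha v|=O(|p|/R)$. Put $b=\db\tau(\bar v)=O_*(1)$ and $\nu=\Lev\tau(v)$. We claim
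\begin{equation}\label{est}
\partial\db\tau=O(\ell^{-2}),\qquad\nu\in|w|\A,\qquad\langle|b|^2\rangle\geq c_0\ell^{-2},\qquad R\langle\nu\rangle=O\big(\ell^{-1}\langle|b|^2\rangle\big),
\end{equation}
with $c_0>0$. The function $\eta_j$ is a combination of pluriharmonic functions, with coefficients analytic in $1/\ell_j$. The coefficient of $\log|x|$ is $O(1/\ell_j)$. This gives the first estimate. Each term of $\partial\db\eta_j$ contains $\partial\ell_j$ or $\db\ell_j$, and $\partial\ell_j(v)=O_*(1/R)$. This gives the second.

If some $h_j$ is not holomorphic, then $|b|$ is bounded below on a part of fixed area of each level set. If all $h_j$ are holomorphic, then $d$ is not a coboundary, by Step 1. So $\ell\phi_e$ has a nonzero limit for some $e$. Then $\ell|b|$ is bounded below where $|x|,|y|\leq|w|^{1/4}$, and this part has area comparable to $\ell$. This gives the third estimate.

The tangent plane of a level set makes an angle $O(|b|/R)$ with $\C v$. By Stokes' Theorem, $\partial\db\tau$ has integral zero over the level set. Hence $R\langle\nu\rangle=O(\ell^{-2}\langle|b|\rangle)$. Now Cauchy--Schwarz and the third estimate give the fourth.

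\textit{Step 3: averaging along level sets.} Let $\kappa\in R^t\A$ be real valued. Solve $\Delta\beta=\langle\kappa\rangle-\kappa$ with $\langle\beta\rangle=0$ on each level set. The Laplacian is normalized so that on complex curves it is the Levi form of a unit vector. Then $\beta\in R^t\A$. Indeed, bounded geometry and area $O(\ell)$ bound the Poincar\'e constants by a power of $\ell$. Elliptic estimates then bound the derivatives along level sets. The other derivatives are bounded inductively, by differentiating the equation along $O_*(1)$ lifts of the coordinate fields of $\log w$. The tangent planes differ from $\C v$ by $O_*(1/R)$, so $\Lev\beta(v)-\Delta\beta\in R^{t-1}\A$. For some $K$ we thus have
\begin{equation}\label{green}
\Lev\beta(\xi)=(\langle\kappa\rangle-\kappa)|\alpha|^2+O\big(R^{t-1}\ell^K(|\alpha|^2+|p||\xi|)\big).
\end{equation}

For a real valued function $\Psi$ of $\tau$, and $p'=\db\tau(\bar\xi)=b\bar\alpha+O(|p|/R)$, we have
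$$\Lev\Psi(\xi)=\Psi_{\tau\bar\tau}(|p|^2+|p'|^2)+2\re(\Psi_{\tau\tau}pp')+2\re(\Psi_\tau\Lev\tau(\xi)).$$
By (\ref{est}), $\Lev\tau(\xi)=\nu|\alpha|^2+O(\ell^{-2}|p||\xi|/R)$.

First take $\Psi=R^{3/2}$. The first two terms together are at least $\frac38R^{-1/2}(|p|^2+|p'|^2)$. With $\kappa=\frac18R^{-1/2}|b|^2+2\re(\Psi_\tau\nu)\in R^{1/2-1/n}\A$, we obtain
$$\Lev\Psi(\xi)\geq\tfrac14R^{-1/2}|p|^2+\big(\kappa-O(R^{-1/2}\ell^{-4})\big)|\alpha|^2 .$$
By (\ref{est}), $\langle\kappa\rangle\geq\frac{c_0}{16}R^{-1/2}\ell^{-2}$. So (\ref{green}) shows that $\rho=\Psi+\beta=(1+o(1))R^{3/2}$ is strictly plurisubharmonic near $C$.

Next take $\Psi=\frac32\log R+R^{-1/4}$ and $\kappa=2\re(\Psi_\tau\nu)\in R^{-1-1/n}\A$. Here $\langle\kappa\rangle=O(R^{-2})$. So $\lambda=\Psi+\beta$ satisfies
$$\Lev\lambda(\xi)\geq\tfrac1{64}R^{-9/4}|p|^2-O\big(R^{-2}(|p||\xi|+|\xi|^2)\big)\geq-O(R^{-7/4})|\xi|^2 .$$

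\textit{Step 4: conclusion.} Average $\rho$ and $\lambda$ over the sheets of the cover. The values of $R$ on different sheets agree up to a factor $1+o(1)$. The cover is locally monomial, so it identifies the logarithmic tangent bundles. Near $F$ we obtain a strictly plurisubharmonic function $\rho$, comparable to a negative power of $|s_F|$, and a function $\lambda=\log\rho+o(1)$ with $\Lev\lambda(\xi)\geq-O(\rho^{-7/6})|\xi|^2$. Extend $\rho$ to $X_0\setminus F$ by taking the maximum with a large constant. By Grauert's Theorem \cite{g}, $X_0\setminus F$ is $1$-convex.

For large $r$, let $\psi_r$ equal $\rho$ on $\{\rho\leq r\}$, equal $4r(\lambda-\log r)$ on $\{\rho\geq2r\}$, and be the maximum of the two in between. This is continuous because $4\log2>2$, and it has logarithmic growth. Its Levi form is nonnegative on $\{\rho<r\}$, and at least $-Kr^{-1/12}\rho^{-1/12}|\xi|^2$ elsewhere.

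Let $\vartheta=\sum_E|s_E|^{2\delta}$, summed over the components of $F$, with smooth metrics. For small $\delta>0$ and some $K'$, the form $i\partial\db\vartheta+K'\omega$ dominates $\rho^{-1/12}|\xi|^2$ near $F$. Cut $\vartheta$ off so that it vanishes on a given compact set $Q$. For large $r$, the function $\psi_r+Kr^{-1/12}\vartheta$ has the properties required in (B).
\end{proof}

Now let $P\subseteq\R[x,y]$. We use a completion adapted to $\Se$, as in \cite{pls}. Blow up $\PP^2_\R$ at points at infinity, until the boundary and the curves $f_i=0$ together have simple normal crossings along the boundary, with only real branches at real boundary points. Call the result $X_0$. Let $D$ be the union of the boundary components that miss the closure of $\Se^\circ$ in $X_0(\R)$. Let $\mathcal B_d$ be the space of polynomials that are $O((1+x^2+y^2)^d)$ on the interior of $\Se$. The following is our main result.

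\begin{theorem}\label{main}
Let $P\subseteq\R[x,y]$ be a finitely generated preordering whose set $\Se$ has interior points. The following are equivalent:
\begin{itemize}
\item[(i)] $P$ has a universal denominator.
\item[(ii)] $P$ is not stable.
\item[(iii)] Some $\mathcal B_d$ has infinite dimension.
\item[(iv)] The intersection matrix of $D$ is not negative definite.
\end{itemize}
(The empty matrix counts as negative definite.)
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Proposition \ref{obs}.

(ii)$\Rightarrow$(iii). Each summand in a representation of $f\in P$ lies between $0$ and $f$ on $\Se$, so it belongs to $\mathcal B_{\deg f}$. If these spaces have finite dimension, $P$ is stable.

(iii)$\Rightarrow$(iv). At a boundary point in the closure of $\Se^\circ$, the set $\Se^\circ$ contains a local coordinate quadrant. So its closure contains an arc of every boundary component outside $D$. Hence $\mathcal B_d\subseteq\bigcup_mH^0(\Oo(H+mD))$, where $H$ is the polar divisor of $(1+x^2+y^2)^d$. For $g\neq0$ in this union, let $E\geq0$ be minimal with $\dv(g)+H+E\geq0$. This effective divisor contains no component of $E$, so $E^2\geq-H\cdot E$. If $D$ is negative definite, only finitely many $E$ are possible, and $\mathcal B_d$ has finite dimension.

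(iv)$\Rightarrow$(i). Suppose a nonconstant complex rational function has poles only on $D$. Its real and imaginary parts are polynomials that are bounded on $\Se^\circ$, and Theorem \ref{fibre} applies. So assume that there is no such function. By Riemann--Roch, no effective divisor supported on $D$ then has positive self-intersection. By (iv) and the Perron--Frobenius Theorem, some connected component of $D$ is the support of an effective divisor $F$ that is orthogonal to all its components. It is unique up to a factor. If the conjugate $\overline F$ were disjoint from $F$, the two would be numerically equivalent by the Hodge Index Theorem. They would then be linearly equivalent, which we have excluded. So $F$ is real, and $h^0(\Oo(F))=1$.

The boundary of $X_0$ is a tree of nonsingular rational curves, so Proposition \ref{ueda} applies. Take the surface $X$ of Proposition \ref{desc}, with $\overline V=X_0$. The pullback of $F$ to $X$ is nef, has no real point, and satisfies (B). Theorem \ref{abs} and Proposition \ref{desc} give (i).
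\end{proof}

\begin{remark}
(1) Together with Proposition \ref{obs}, this decides the existence of a universal denominator for all finitely generated preorderings in polynomial rings. (If $\Se$ has no interior point, a power of any nonzero polynomial vanishing on $\Se$ will do, by the real Nullstellensatz.)

(2) Proposition \ref{ueda} depends on the shape of the boundary of the plane. For other surfaces without nonconstant bounded polynomials, we do not know whether the dichotomy holds.
\end{remark}

\section{Applications and Examples}
Saturation, the $\dd$-property $P^\dd=\Pos(\Se)$ and the strong moment property $P^\vv=\Pos(\Se)$ are three different conditions \cite{km,n}. In the plane, a fixed square factor removes the differences.

\begin{corollary}\label{mom}
For $P$ as in Theorem \ref{main}, each of the following holds for some $h\neq0$ if and only if $P$ is not stable:
\begin{itemize}
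\item[(i)] $h^2\Pos(\Se)\subseteq P^\dd$.
\item[(ii)] $h^2\Pos(\Se)\subseteq P^\vv$.
\item[(iii)] For every linear functional $\Lambda$ that is nonnegative on $P$, the functional $f\mapsto\Lambda(h^2f)$ is integration with respect to a measure on $\Se$.
\end{itemize}
In particular, the strong moment property implies the existence of a universal denominator.
\end{corollary}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Haviland's Theorem (see \cite{m}). If $P$ is stable, then $P=P^\dd=P^\vv$. Now apply Theorem \ref{main}.
\end{proof}

On a compact set every polynomial is bounded. So Theorem \ref{fibre} extends Scheiderer's theorem \cite{s2} to arbitrary singularities and generators, at the cost of one fixed factor.

\begin{corollary}
Every finitely generated preordering that describes a compact Zariski dense subset of an irreducible real affine surface has a universal denominator.
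\end{corollary}

\begin{example}
The preordering $\PO(y^3,x+y,1-xy,1-x^2)$ is the counterexample of \cite[Section 3]{n}, for which $P^\dd\neq P^\vv$. The polynomial $x$ is bounded, so there is a universal denominator.

For any nonconstant $b\in\R[x,y]$ that takes a value in $(0,1)$, there is $h\neq0$ such that every $f$ that is nonnegative on $\{0\leq b\leq1\}$ satisfies
$$h^2f=\sigma_0+\sigma_1\,b(1-b)$$
with sums of squares $\sigma_0,\sigma_1$. For $b=x$ one can take $h=1$, by \cite{m2}. For $b=x(x^2-y^2)-xy$, even the strong moment property fails \cite[Example 5.7]{n}.
\end{example}

\begin{example}
Let $p_\pm=x^3y\pm x^6-x$ and
$$P=\PO\big(x-1,\ -(2-p_+)(p_+-1)(2-p_-)(p_--1)\big).$$
By \cite[Section 3]{mn}, only constants are bounded on $\Se$, while $\mathcal B_1$ has infinite dimension. So there is no fibration to which the theorems of \cite{sch2,n} could be applied. By Theorem \ref{main}, $P$ has a universal denominator, and its moment problem is solvable in the sense of Corollary \ref{mom}(iii).
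\end{example}

\begin{example}
Theorem \ref{fibre} does not extend to quadratic modules. The polynomial $xy$ is bounded on the set described by $\QM(x,y,1-xy)$. But this module is stable \cite[Example 5.6]{n}, and the proof of Proposition \ref{obs}(iii) applies to it.
\end{example}

\section{Application to Polynomial Optimization}
Let $\Se\subseteq\R^2$ be nonempty and the closure of its interior. Assume that $P$ is not stable, and fix a universal denominator $h$. Let $P_d$ be the set of elements of $P$ that have a representation with summands of degree at most $d$. For $f\in\R[x,y]$, the number
$$f_{(d)}=\sup\{r\in\R\mid h^2(f-r)\in P_d\}$$
is the value of a semidefinite program. Unlike the procedure in \cite[Section 6]{n}, this involves no perturbation of $f$, and it terminates. Our proof gives no explicit bound for $d$ or for the degree of $h$.

\begin{theorem}
For every polynomial $f$ we have $f_{(d)}=\inf_\Se f$ for all large $d$. If $f$ is bounded below on $\Se$, the supremum is attained.
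\end{theorem}
\begin{proof}
If $h^2(f-r)\in P$, then $f\geq r$ on the dense subset $\{h\neq0\}$ of $\Se$. So $f_{(d)}\leq\inf_\Se f$. If the infimum is finite, then $f-\inf_\Se f\in\Pos(\Se)$, and its product with $h^2$ lies in some $P_d$.
\end{proof}

\begin{thebibliography}{DKMV}
\bibitem[A]{a} L. Ahlfors, \textit{Open Riemann surfaces and extremal problems on compact subregions}, Comment. Math. Helv. 24 (1950).
\bibitem[BSV]{bsv} G. Blekherman, G. G. Smith, M. Velasco, \textit{Sharp degree bounds for sum-of-squares certificates on projective curves}, arXiv:1605.08330.
\bibitem[CLR]{clr} M. D. Choi, T. Y. Lam, B. Reznick, \textit{Real zeros of positive semidefinite forms I}, Math. Z. 171 (1980).
\bibitem[D1]{d1} J.-P. Demailly, \textit{Analytic Methods in Algebraic Geometry}, International Press, 2012.
\bibitem[D2]{d2} J.-P. Demailly, \textit{Extension of holomorphic functions defined on non reduced analytic subvarieties}, arXiv:1510.05230.
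\bibitem[DKMV]{dkmv} M. Dritschel, I. Klep, S. McCullough, J. Vol\v ci\v c, \textit{Addendum to ``Factoring non-negative operator valued trigonometric polynomials in two variables''}, arXiv:2608.23073.
\bibitem[G]{g} H. Grauert, \textit{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).
\bibitem[K]{k} T. Koike, \textit{Ueda theory for compact curves with nodes}, arXiv:1507.00109.
\bibitem[KM]{km} S. Kuhlmann, M. Marshall, \textit{Positivity, sums of squares and the multi-dimensional moment problem}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[KMS]{kms} S. Kuhlmann, M. Marshall, N. Schwartz, \textit{Positivity, sums of squares and the multi-dimensional moment problem II}, Adv. Geom. 5 (2005).
\bibitem[KS]{ks} M. Kummer, E. Shamovich, \textit{Real fibered morphisms and Ulrich sheaves}, arXiv:1507.06760.
\bibitem[M1]{m} M. Marshall, \textit{Positive Polynomials and Sums of Squares}, Amer. Math. Soc., 2008.
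\bibitem[M2]{m2} M. Marshall, \textit{Polynomials non-negative on a strip}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem[MN]{mn} P. Mondal, T. Netzer, \textit{How fast do polynomials grow on semialgebraic sets?}, arXiv:1305.1215.
\bibitem[N]{n} T. Netzer, \textit{Positive polynomials and sequential closures of quadratic modules}, arXiv:0807.3257.
\bibitem[PlS]{pls} D. Plaumann, C. Scheiderer, \textit{The ring of bounded polynomials on a semi-algebraic set}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem[PoS]{ps} V. Powers, C. Scheiderer, \textit{The moment problem for non-compact semialgebraic sets}, Adv. Geom. 1 (2001).
\bibitem[R]{r} B. Reznick, \textit{On the absence of uniform denominators in Hilbert's 17th problem}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem[S1]{s0} C. Scheiderer, \textit{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000).
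\bibitem[S2]{s1} C. Scheiderer, \textit{Non-existence of degree bounds for weighted sums of squares representations}, J. Complexity 21 (2005).
\bibitem[S3]{s2} C. Scheiderer, \textit{Sums of squares on real algebraic surfaces}, Manuscripta Math. 119 (2006).
\bibitem[SW]{sw} C. Scheiderer, S. Wenzel, \textit{Polynomials nonnegative on the cylinder}, arXiv:1607.08705.
\bibitem[Sm1]{sch1} K. Schm\"udgen, \textit{The $K$-moment problem for compact semi-algebraic sets}, Math. Ann. 289 (1991).
\bibitem[Sm2]{sch2} K. Schm\"udgen, \textit{On the moment problem of closed semi-algebraic sets}, J. Reine Angew. Math. 558 (2003).
\bibitem[Sk]{sk} H. Skoda, \textit{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).
\bibitem[U]{u} T. Ueda, \textit{On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1983).
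\end{thebibliography}
\end{document}
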